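\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ncap}{\pitchfork}
\newcommand{\ch}{I^{ch}}
\newcommand{\spl}{{\mathfrak P}}
\newcommand{\tdeg}{\operatorname{arith-deg}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Chow Equations without Integral Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $I_1,\dots,I_m$ be ideals in $K[x_1,\dots,x_n]$. B\'ezout's theorem
bounds the degree of their common zero set, but it does not tell us
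which polynomials belong to $(I_1,\dots,I_m)$. The obstacle is the
embedded primes of the sum.

Koll\'ar \cite{kol99} approaches this problem through cycles. To
effective cycles $Z_1,\dots,Z_m$ on $\A^n$ he attaches an intersection
cycle $Z_1\ncap\cdots\ncap Z_m$, whose components may have different
dimensions. To a cycle $Z$ he attaches two ideals. The first, $I(Z)$, is
the product of the ideals of its components. The second, $\ch(Z)$, is
the ideal of Chow equations, built from the cylinders over the linear
projections of $Z$. His central result \cite[5.5]{kol99} is that
$$
\ch(Z_1\ncap\cdots\ncap Z_m)\subset\overline{(I(Z_1),\dots,I(Z_m))},
$$
where the bar denotes integral closure. Removing the bar by the
Brian\c{c}on--Skoda theorem costs a factor $n$ or $n+1$ in the resulting
bounds. This led him to two questions.

\begin{description}
\item[Main question] \cite[4.3]{kol99} Is
$\ch(Z_1\ncap\cdots\ncap Z_m)$ contained in the ideal
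$(I(Z_1),\dots,I(Z_m))$ itself?
\item[Strong form] \cite[5.6]{kol99} Is it even contained in
$(\ch(Z_1),\dots,\ch(Z_m))$?
\end{description}

We show that the strong form is false over every field. We also show
that the containment in the main question holds, in all dimensions and
over every field, once the projections are suitably coupled.

For a $k$-dimensional variety $W\subset\A^n$ and a projection
$\pi:\A^n\to\A^{k+1}$, let $f(\pi,W)$ be the equation of $\pi_*[W]$,
pulled back to $\A^n$. Precise definitions are in section 2.

\begin{thm}[Mixed Chow equations]\label{main.thm}
Let $K$ be any field, $Z_1,\dots,Z_m$ effective cycles on $\A^n$ and
$Z=\sum a_W[W]$ any of their intersection cycles. Let
$\rho_1,\dots,\rho_n$ be linear forms adapted to $Z$
(\ref{chow.def}); general forms will do. For each component $W$ choose
an arbitrary linear form $y_W$ and set
$\pi_W:=(\rho_1,\dots,\rho_{\dim W},y_W)$. Then
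$$
\prod_W f(\pi_W,W)^{a_W}\in (I(Z_1),\dots,I(Z_m)).
$$
\end{thm}

The last coordinates $y_W$ are independent of each other. In many cases
this leaves enough freedom to obtain all of $\ch(Z)$.

\begin{cor}\label{mainq.cor}
The main question has a positive answer whenever at most one of the
numbers $1,\dots,n-3$ is the dimension of a component of
$Z_1\ncap\cdots\ncap Z_m$. In particular, the answer is always positive
if $n\le 4$, or if the intersection has dimension at most $1$.
\end{cor}

The strong form already fails in this range.

\begin{thm}\label{counter.thm}
Over any field there are a reduced curve $Z_1\subset\A^4$, a hyperplane
$Z_2\subset \A^4$ and an intersection cycle $Z_1\ncap Z_2$ such that
$$
\ch(Z_1\ncap Z_2)\not\subset(\ch(Z_1),\ch(Z_2)).
$$
\end{thm}

The proof of (\ref{main.thm}) also yields the application for which the
main question was asked.

\begin{thm}[Algebraic B\'ezout theorem]\label{bez.thm}
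Let $K$ be any field and $I_1,\dots,I_m$ ideals in $K[x_1,\dots,x_n]$.
There are primes $P_j\supset(I_1,\dots,I_m)$ and natural numbers $b_j$
such that
$$
\prod_jP_j^{b_j}\subset(I_1,\dots,I_m)\qtq{and}
\sum_jb_j\le\prod_i\tdeg I_i.
$$
\end{thm}

In \cite[6.1]{kol99} the bound is $n$ times larger. For hypersurfaces
the prime power product theorem is due to Brownawell \cite{brown},
building on \cite{kol88}; a geometric version is in \cite{ein-laz}. The
resulting sharp Nullstellensatz (\ref{null.cor}) should be regarded as
essentially known: for varieties it follows by applying the results of
Jelonek \cite{jel} and of D'Andrea, Krick and Sombra \cite{dks} to a
product.
\medskip

The method is easiest to explain for a variety $W$ that is finite of
degree $d$ over an affine space. A Chow equation of $W$ has the form
$\prod_{s=1}^d\bigl(y(x)-y(p_s)\bigr)$, where $p_1,\dots,p_d$ are the
points of $W$ in the fiber through $x$. It is symmetric in the $p_s$, so
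its coefficients are polynomials. The symmetry forces us to use the same
$y$ in every factor, also when the points $p_s$ later specialize to
different components of an intersection.

We drop the symmetry and use a different form in each factor. The
coefficients are then algebraic functions. In characteristic $p$ the
ring of all integral algebraic functions is flat over the polynomial
ring, by a theorem of Hochster and Huneke \cite{hh}. Flatness puts the
unsymmetric products in the extended ideal of $W$, and it keeps them in
the right ideal when we specialize. Characteristic $0$ follows by
reduction modulo $p$.

Products with one factor for each point of a fiber are familiar from
work on Noether's bound in invariant theory \cite{derk,fog}. The
Cayley--Hamilton theorem was used to bound reduction numbers in
\cite{vas}. The intersection cycles go back to St\"uckrad and Vogel
\cite{stu-vo} and to Tworzewski \cite{twor}. For later work on the ideal
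of Chow equations see \cite[Sec.~5]{kol19}.

Our answer to the main question is not complete. The first case left open
is an intersection cycle in $\A^5$ that contains both a curve and a
surface. We also prove nothing about the conjectural degree bounds for
toric ideals in \cite[Sec.~4]{sturmf}, which Koll\'ar mentions in the
same context.

Sections 2 and 3 fix the notation and recall the flatness theorem. The
split ideal of a cycle is defined in section 4, and its behavior under
hyperplane sections is studied in section 5. The positive results are
proved in section 6 and the counterexample is in section 7. Section 8
gives an application to flat limits.

\section{Intersection cycles and Chow equations}

The definitions in this section are those of \cite{kol99}. All cycles
are effective, and their components need not have the same dimension.

\begin{defn}\label{ncap.def}
Let $W$ be an irreducible and reduced subvariety of an affine space and
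$H$ a hyperplane. If $W\subset H$, set $[W]\ncap H:=[W]$. Otherwise let
$[W]\ncap H$ be the cycle of the Cartier divisor $H|_W$. We extend this
by linearity.

Let $Z_1,\dots,Z_m$ be cycles on $\A^n$. Let $L_1,\dots,L_{n(m-1)}$ be
hyperplanes in $\A^{nm}$ whose intersection is the diagonal
$\Delta\cong\A^n$. The cycle
$$
(Z_1\times\cdots\times Z_m)\ncap L_1\ncap\cdots\ncap L_{n(m-1)}
$$
lies on $\Delta$. Viewed on $\A^n$, it is called an {\it intersection
cycle} and is denoted by $Z_1\ncap\cdots\ncap Z_m$. It depends on the
$L_i$.
\end{defn}

\begin{say}\label{facts}
For $Z=\sum a_W[W]$ put $I(Z):=\prod I(W)^{a_W}$ and
$\deg Z:=\sum a_W\deg W$. For an ideal $I$ let $Z(I)$ be the sum of the
cycles of all its associated primes $P$, each counted with the length of
the $P$-power torsion of the quotient ring localized at $P$. Its degree
is the {\it arithmetic degree} $\tdeg I$. We use three facts from
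\cite[2.6, 2.9, 2.10]{kol99}.
\begin{enumerate}
\item $\deg(Z_1\ncap\cdots\ncap Z_m)\le\prod_i\deg Z_i$.
\item $I(Z(I))\subset I$.
\item The restriction of $I(Z_1\times\cdots\times Z_m)$ to $\Delta$ is
contained in $(I(Z_1),\dots,I(Z_m))$.
\end{enumerate}
\end{say}

\begin{defn}\label{chow.def}
Let $W\subset\A^n$ be a variety of dimension $k$, with closure
$\bar W\subset\PP^n$. Linear forms $\rho_1,\dots,\rho_n$ are {\it
adapted} to $W$ if $\bar W$ does not meet
$(x_0=\rho_1=\cdots=\rho_k=0)$. They are adapted to a cycle if they are
adapted to each of its components.

In this case $K[W]$ is finite over $K[\rho_1,\dots,\rho_k]$. For a linear
form $y$, let $\chi(Y)\in K[\rho_1,\dots,\rho_k][Y]$ be the
characteristic polynomial of $y$ on the function field of $W$. For
$\pi=(\rho_1,\dots,\rho_k,y)$ set
$$
f(\pi,W):=\chi(y)\in K[x_1,\dots,x_n].
$$
If the coordinates of $\pi$ are independent, this is the pull-back of an
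equation of $\pi_*[W]$. Up to a scalar it then depends only on their
span.

For a cycle $Z^k=\sum a_W[W]$ of pure dimension $k<n$ set
$f(\pi,Z^k):=\prod f(\pi,W)^{a_W}$. As $\pi$ runs through the projections
whose center misses every $\bar W$, these polynomials generate the {\it
ideal of Chow equations} $\ch(Z^k)$. A Zariski dense set of projections
gives the same ideal \cite[4.4]{kol99}. If $K$ is finite, one first
passes to an infinite extension \cite[4.5]{kol99}. We put $\ch(Z^n):=0$
if $Z^n\ne0$. Finally, if $Z=\sum Z^k$ is the decomposition by
dimension, then $\ch(Z):=\prod_k\ch(Z^k)$.
\end{defn}

\section{Absolute integral closures}

\begin{defn}\label{plus.def}
For a domain $D$, let $D^+$ be its integral closure in an algebraic
closure of $\Frac D$. This construction commutes with localization. An
inclusion of domains $D\subset D'$ extends to a homomorphism
$D^+\to (D')^+$. By lying over, a surjection of domains $D\to D'$ also
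extends to a homomorphism $D^+\to(D')^+$.
\end{defn}

\begin{thm}\cite[1.1, 6.7]{hh}\label{hh.thm}
Let $D$ be a regular excellent domain of characteristic $p>0$. Then $D^+$
is faithfully flat over $D$.\qed
\end{thm}

In \cite{hh} it is proved that $D^+$ is a balanced big Cohen--Macaulay
algebra when $D$ is an excellent local domain of characteristic $p$. Over
a regular local ring such an algebra is flat, and flatness is a local
property. Faithfulness follows from lying over. We need (\ref{hh.thm})
only for localizations of polynomial rings over a field.

\begin{cor}\label{hh.cor}
Let $D$ be as in (\ref{hh.thm}) and $J\subset D$ an ideal.
\begin{enumerate}
\item $JD^+\cap D=J$.
\item A nonzerodivisor on $D/J$ is a nonzerodivisor on $D^+/JD^+$.\qed
\end{enumerate}
\end{cor}

\section{The split ideal of a cycle}

In this section and the next one, $K$ has characteristic $p>0$ and
$S=K[x_1,\dots,x_N]$. A {\it cone} is a subvariety of $\A^N$ defined by a
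homogeneous prime ideal. The origin is a cone of dimension $0$ and degree
$1$. The only field extensions that occur are purely transcendental, so
cones stay irreducible and reduced.

\begin{defn}\label{G.def}
A {\it flag} is a sequence $\ell=(\ell_1,\ell_2,\dots)$ of linear forms.
It is {\it finite} on a cone $W$ of dimension $k$ if
$\ell_1,\dots,\ell_k$ have no common zero on $W$ besides the origin. Then
$R:=S/I(W)$ is a finite torsion free module of rank $d:=\deg W$ over the
polynomial ring $A:=K[\ell_1,\dots,\ell_k]$.

Let $c=(c_1,\dots,c_N)$ be new variables and let $G(W,\ell)$ be the
characteristic polynomial of $\sum c_ix_i$ on $R\otimes_A\Frac A$. Since
$A[c]$ is normal, $G(W,\ell)\in A[c][Y]$. Using $A\subset S$, we regard
it as an element of $S[c][Y]$. As such it depends only on the span of
$\ell_1,\dots,\ell_k$.

Let $F$ be the fraction field of $A^+$. The Artin algebra $R\otimes_AF$
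is a product of local algebras, one for each $A$-algebra homomorphism
$\sigma:R\to A^+$. Let $m_\sigma$ be the dimension of the factor
belonging to $\sigma$. List the points
$(\sigma(x_1),\dots,\sigma(x_N))$, each $m_\sigma$ times, as
$p_1,\dots,p_d$. Then
$$
G(W,\ell)=\prod_{s=1}^d\Bigl(Y-\sum_ic_ip_{si}\Bigr).
$$
We call $p_1,\dots,p_d\in (S^+)^N$ the {\it sheets} of $W$. They are
determined by $G(W,\ell)$, because a factorization into monic linear
factors over a domain is unique. The {\it split ideal} of $W$ is
$$
\spl(W,\ell):=\prod_{s=1}^d(x_1-p_{s1},\dots,x_N-p_{sN})\subset S^+.
$$
For a cycle of cones $Z=\sum a_W[W]$ set
$$
G(Z,\ell):=\prod G(W,\ell)^{a_W}\qtq{and}
\spl(Z,\ell):=\prod\spl(W,\ell)^{a_W}.
$$
Each component uses as many terms of the flag as its dimension. The ideal
$\spl(Z,\ell)$ is obtained from the linear factors of $G(Z,\ell)$ by the
same formula as before.
\end{defn}

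\begin{lem}\label{split.lem}
Let $\ell$ be finite on the cone $W$.
\begin{enumerate}
\item $\spl(W,\ell)\subset I(W)\cdot S^+$.
\item $I(W)^{\deg W}\subset\spl(W,\ell)$.
\item Let $y=\sum\gamma_ix_i$ be a linear form, and let $F(W,\ell,y)\in S$
be obtained from $G(W,\ell)$ by substituting $c=\gamma$ and $Y=y$. Then
$F(W,\ell,y)\in\spl(W,\ell)$.
\end{enumerate}
\end{lem}

Proof. The maximal ideal of the local factor of $R\otimes_AF$ belonging
to $\sigma$ is generated by the elements
$x_i\otimes1-1\otimes\sigma(x_i)$, and its $m_\sigma$-th power is zero.
Therefore the ideal
$$
\prod_{s=1}^d(x_1\otimes1-1\otimes p_{s1},\dots,
x_N\otimes1-1\otimes p_{sN})\subset S\otimes_AA^+
$$
maps to zero in $R\otimes_AF$.

Since $R$ is torsion free, $R\to R\otimes_A\Frac A$ is injective. By
(\ref{hh.thm}) it stays injective after tensoring with $A^+$. That is,
$R\otimes_AA^+\to R\otimes_AF$ is injective. Hence the displayed ideal is
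already zero in $R\otimes_AA^+$, so it lies in
$I(W)\cdot(S\otimes_AA^+)$. Applying the multiplication map
$S\otimes_AA^+\to S^+$ gives (1).

If $g\in I(W)$, then $g(p_s)=0$ for every $s$. Thus
$g=g(x)-g(p_s)$ lies in the $s$-th factor of $\spl(W,\ell)$, which proves
(2). Finally $F(W,\ell,y)=\prod_s\bigl(y(x)-y(p_s)\bigr)$, which gives
(3).\qed
\medskip

We need two specialization properties of $G$. Both follow from the fact
that a finite torsion free module over a discrete valuation ring is free,
so its characteristic polynomials commute with reduction.

\begin{lem}\label{spec.lem}
Let $\cO=K[\epsilon]_{(\epsilon)}$ and let $W$ be a cone of dimension
$k$. Let $\ell_1,\dots,\ell_k$ be linear forms with coefficients in $\cO$
whose reductions $\ell^0$ modulo $\epsilon$ are finite on $W$. Then
$\ell$ is finite on $W$ over $K(\epsilon)$, the polynomial $G(W,\ell)$
has coefficients in $\cO\otimes S$, and its reduction modulo $\epsilon$
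is $G(W,\ell^0)$.
\end{lem}

Proof. Set $R_{\cO}:=\cO\otimes R$. By Nakayama's lemma, applied in each
degree, $R_{\cO}/(\ell_1,\dots,\ell_k)$ vanishes in large degrees. So the
domain $R_{\cO}$ is finite over the polynomial ring
$A_{\cO}:=\cO[\ell_1,\dots,\ell_k]$. Since $A_{\cO}[c]$ is normal, it
contains the coefficients of $G(W,\ell)$. Localize $A_{\cO}$ at the prime
$(\epsilon)$ and use $R_{\cO}/\epsilon R_{\cO}=R$.\qed

\begin{lem}\label{cut.lem}
Let $H=(x_N=0)$ and let $W\not\subset H$ be a cone of dimension $k$. Let
$m_1,\dots,m_{k-1}$ be linear forms in $x_1,\dots,x_{N-1}$ such that
$(m_1,\dots,m_{k-1},x_N)$ is finite on $W$. Then
$$
G\bigl(W,(m_1,\dots,m_{k-1},x_N)\bigr)\equiv G([W]\ncap H,m)\mod x_N,
$$
where the right hand side is computed on $H$.
\end{lem}

Proof. Localize $K[m_1,\dots,m_{k-1},x_N]$ at the prime $(x_N)$. The
reduction of the left hand side is the characteristic polynomial of
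$\sum_{i<N}c_ix_i$ on the Artin algebra
$$
(R/x_NR)\otimes_{K[m_1,\dots,m_{k-1}]}K(m_1,\dots,m_{k-1}).
$$
Every component of $W\cap H$ has dimension $k-1$ and is finite over
$K[m_1,\dots,m_{k-1}]$. So the composition factors of this algebra are
the function fields of these components. Each occurs as many times as its
multiplicity in $[W]\ncap H$.\qed

\section{Split ideals and intersection theory}

A flag $(\ell_1,\dots,\ell_N)$ is called {\it generic} if its
coefficients are algebraically independent over $K$. A generic flag is
finite on every cone defined over $K$. For a field extension $K'/K$ write
$S_{K'}:=K'\otimes_KS$.

\begin{defn}\label{prec.def}
Let $Z$ be a cycle of cones and $J\subset S$ an ideal. We write
$Z\prec J$ if
$$
\spl(Z,\ell)\subset J\cdot (S_{K'})^+,
$$
where $\ell$ is a generic flag and $K'=K(\ell,u)$ is generated by its
coefficients and some finite set $u$ of further indeterminates.

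By (\ref{plus.def}) the containment persists over any larger field. By
(\ref{split.lem}.1) we always have $Z\prec I(Z)$.
\end{defn}

The following proposition is the main step. It replaces
\cite[5.4]{kol99}, where the integral closure enters.

\begin{prop}\label{key.prop}
Let $Z$ be a cycle of cones and $H$ a hyperplane through the origin. If
$Z\prec J$, then $Z\ncap H\prec J|_H$, where $Z\ncap H$ is viewed as a
cycle on $H$.
\end{prop}

Proof. We may assume that $H=(x_N=0)$. Put
$\bar S:=K[x_1,\dots,x_{N-1}]$ and let $\bar J\subset \bar S$ be the
image of $J$.

The components contained in $H$ require a flag that is general on $H$.
The other components require a flag in which $x_N$ appears. We use one
family of flags that does both. Let $m_1,\dots,m_N$ be generic linear
forms in $x_1,\dots,x_{N-1}$, let $t_1,\dots,t_N,\epsilon$ be further
indeterminates, and let $u$ be as in (\ref{prec.def}). Set
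$$
K':=K(m,t,u),\qquad K'':=K'(\epsilon),\qquad
\cO:=K'[\epsilon]_{(\epsilon)},
$$
and
$$
\ell_i:=m_i+\epsilon^{-i}t_ix_N\qquad(i=1,\dots,N).
$$
Then $\ell$ is a generic flag, and so
\begin{equation}\label{start.eq}
\spl(Z,\ell)\subset J\cdot(S_{K''})^+.
\end{equation}

Let $\bar G$ be the reduction of $G(Z,\ell)$ modulo $x_N$. We claim that
\begin{equation}\label{claim.eq}
\bar G\in(\cO\otimes_K\bar S)[c][Y]\qtq{and}
\bar G\equiv G(Z\ncap H,m)\mod\epsilon.
\end{equation}
It is enough to check this for a single cone $W$, say of dimension $k$.

If $W\subset H$, then $\ell_i=m_i$ on $W$. So $G(W,\ell)$ is obtained
from $G(W,m)$ by substituting $\ell_i$ for $m_i$ in its coefficients.
Modulo $x_N$ this substitution changes nothing, and (\ref{claim.eq})
follows.

If $W\not\subset H$, then $k\ge 1$, and the span of
$\ell_1,\dots,\ell_k$ has the basis
$$
m_i-\epsilon^{k-i}\,\frac{t_i}{t_k}\,m_k\quad(i<k)\qtq{and}
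x_N+\frac{\epsilon^k}{t_k}\,m_k.
$$
These forms have coefficients in $\cO$. They reduce to
$(m_1,\dots,m_{k-1},x_N)$, which is finite on $W$ because $W\cap H$ has
dimension $k-1$ and $m$ is generic. Now (\ref{claim.eq}) follows from
(\ref{spec.lem}) and (\ref{cut.lem}).

Next we specialize the sheets, first to $x_N=0$ and then to $\epsilon=0$.
Put $C:=(\cO\otimes_K\bar S)^+$, so that
$(\bar S_{K''})^+=C[\epsilon^{-1}]$. Choose a homomorphism
$(S_{K''})^+\to C[\epsilon^{-1}]$ that extends reduction modulo $x_N$.
Let $q_s$ be the images of the sheets of $Z$, listed with multiplicities.
Then
$$
\bar G=\prod_s\Bigl(Y-\sum_ic_iq_{si}\Bigr).
$$
Substituting the $i$-th unit vector for $c$ shows that $q_{si}$ is a root
of a monic polynomial over $\cO\otimes_K\bar S$. Hence $q_{si}\in C$, and
we can form the ideal
$$
Q:=\prod_s(x_1-q_{s1},\dots,x_{N-1}-q_{s,N-1},\,q_{sN})\subset C.
$$
By (\ref{start.eq}) we have $Q\subset\bar J\cdot C[\epsilon^{-1}]$. The
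element $\epsilon$ is a nonzerodivisor on $\cO\otimes_K(\bar S/\bar J)$,
hence also on $C/\bar JC$ by (\ref{hh.cor}.2). Therefore
$$
Q\subset\bar J\cdot C.
$$

Finally choose a homomorphism $C\to(\bar S_{K'})^+$ that extends
reduction modulo $\epsilon$. By (\ref{claim.eq}) it sends the $q_s$ to
the sheets of $Z\ncap H$ with respect to the generic flag
$(m_1,\dots,m_{N-1})$, with last coordinate $0$. So the image of $Q$
generates $\spl(Z\ncap H,m)$, and we obtain
$\spl(Z\ncap H,m)\subset\bar J\cdot(\bar S_{K'})^+$.\qed
\medskip

Starting from $X\prec I(X)$ and applying (\ref{key.prop}) repeatedly, we
get the following.

\begin{cor}\label{iter.cor}
Let $X$ be a cycle of cones and let $H_1,\dots,H_r$ be independent
hyperplanes through the origin, with intersection $E$. Then
$$
X\ncap H_1\ncap\cdots\ncap H_r\prec I(X)|_E.\qed
$$
\end{cor}

\section{Effective Nullstellensatz}

We return to affine varieties and to an arbitrary field. All the positive
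results of the introduction follow from the next theorem.

\begin{thm}\label{tech.thm}
Let $K$ be any field and $X$ a cycle on $\A^N$. Let $L_1,\dots,L_r$ be
hyperplanes whose intersection $\Lambda\cong\A^n$ has codimension $r$.
Write
$$
X\ncap L_1\ncap\cdots\ncap L_r=\sum a_W[W]
$$
as a cycle on $\Lambda$, and put $J:=I(X)|_\Lambda$.
\begin{enumerate}
\item Let $\rho_1,\dots,\rho_n$ be adapted to this cycle, let the $y_W$
be arbitrary linear forms and let
$\pi_W=(\rho_1,\dots,\rho_{\dim W},y_W)$. Then
$\prod_Wf(\pi_W,W)^{a_W}\in J$.
\item $\prod_WI(W)^{a_W\deg W}\subset J$.
\end{enumerate}
\end{thm}

Proof. Assume first that $K$ has characteristic $p>0$. Add a variable
$x_0$, and let a hat denote the cone over the projective closure. The
operation $\ncap$ commutes with restriction to the open set $x_0\neq0$.
Thus
$$
\hat Z:=\hat X\ncap\hat L_1\ncap\cdots\ncap\hat L_r
=\sum a_W[\hat W]+Z_\infty,
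$$
where $Z_\infty$ is supported on $(x_0=0)$. Set $e:=\deg Z_\infty$. Let
$S=K[x_0,\dots,x_n]$ be the coordinate ring of $\hat\Lambda$ and let
$\hat J\subset S$ be the restriction of $I(\hat X)$. Setting $x_0=1$ maps
$\hat J$ onto $J$. By (\ref{iter.cor}) we have $\hat Z\prec\hat J$.

Let $\ell$ be a generic flag. By (\ref{split.lem}.2),
$x_0^e\in\spl(Z_\infty,\ell)$ and
$I(\hat W)^{\deg W}\subset\spl(\hat W,\ell)$. Using (\ref{hh.cor}.1) and
descending the field extension, we obtain
$$
x_0^e\prod_WI(\hat W)^{a_W\deg W}\subset\hat J.
$$
Setting $x_0=1$ gives (2).

For (1) let $\ell^0:=(x_0,\rho_1,\dots,\rho_n)$. Since $\rho$ is adapted,
$\ell^0$ is finite on every $\hat W$. Take generic linear forms
$t_0,\dots,t_n$ and put $\ell_i:=\ell^0_i+\epsilon t_i$. This is a generic
flag over $K'(\epsilon)$, where $K'=K(t,u)$. By (\ref{split.lem}.3) and
(\ref{hh.cor}.1),
$$
x_0^e\prod_WF(\hat W,\ell,y_W)^{a_W}\in\hat J\cdot S_{K'(\epsilon)}.
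$$
By (\ref{spec.lem}) the left hand side has coefficients in
$\cO=K'[\epsilon]_{(\epsilon)}$. Since $\cO\otimes_K(S/\hat J)$ has no
$\epsilon$-torsion, it lies in $\cO\otimes_K\hat J$. Reducing modulo
$\epsilon$ and descending from $K'$ to $K$ gives
$$
x_0^e\prod_WF(\hat W,\ell^0,y_W)^{a_W}\in\hat J.
$$
Characteristic polynomials commute with reduction modulo $x_0-1$, as in
(\ref{spec.lem}). So setting $x_0=1$ turns $F(\hat W,\ell^0,y_W)$ into
$f(\pi_W,W)$. This proves (1).

Now let $K$ have characteristic $0$. We may assume that it is
algebraically closed. Indeed, suppose that $W$ splits into components
$W_j$ over $\bar K$. Then $f(\pi,W)=\prod f(\pi,W_j)$ and
$I(W)^{\deg W}\subset\prod I(W_j)^{\deg W_j}$. The ideal $I(X)$ formed
over $\bar K$ is contained in the extension of $I(X)$, and the operation
$\ncap$ commutes with the field extension. Hence the assertions over
$\bar K$ imply those over $K$.

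Let $\mathfrak a$ be the ideal generated by the left hand side of (1) or
of (2), and assume that $\mathfrak a\not\subset J$. Choose a finitely
generated subring $D\subset K$ over which all the data are defined,
including the varieties that occur in the successive intersections. After
inverting an element of $D$ we may assume the following.
\begin{enumerate}
\item[(a)] These varieties are flat over $D$, with geometrically integral
fibers of constant dimension and degree.
\item[(b)] Their containments in the $L_i$, the multiplicities of their
hyperplane sections, the adaptedness of $\rho$ and the polynomials
$f(\pi_W,W)$ specialize to every closed fiber.
\item[(c)] The modules $D[x]/(J+\mathfrak a)$ and $(J+\mathfrak a)/J$ are
free over $D$.
\end{enumerate}
By (c), $\mathfrak a\not\subset J$ in every closed fiber. The residue
fields are finite, so by (a) and (b) this contradicts the case already
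proved.\qed

\begin{say}[Proof of (\ref{main.thm})]
Apply (\ref{tech.thm}.1) to $X=Z_1\times\cdots\times Z_m$ and
$\Lambda=\Delta$, and use (\ref{facts}.3).\qed
\end{say}

\begin{say}[Proof of (\ref{mainq.cor})]
After a purely transcendental extension we may assume that $K$ is
infinite. Write $Z=\sum_jZ^j$. If $Z^n\ne0$, then $\ch(Z)=0$ and there is
nothing to prove. Otherwise let $T$ be the set of dimensions that occur.
By assumption $T\subset\{0,k,n-2,n-1\}$ for some $k$ with
$0\le k\le n-2$. (For $n=1$ only the dimension $0$ occurs.)

A projection to $\A^{j+1}$ corresponds to a $(j+1)$-dimensional space
$U_j$ of linear forms. We claim that every tuple $(U_j)_{j\in T}$ has the
form
$$
U_j=\langle\rho_1,\dots,\rho_j,y_j\rangle\qquad(j\in T).
$$
There is no condition for $j=0$, and $U_{n-1}$ is the space of all linear
forms. Since $U_{n-2}$ has codimension $1$, the space $U_k\cap U_{n-2}$
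has dimension at least $k$. Choose independent $\rho_1,\dots,\rho_k$ in
it, extend them to independent $\rho_1,\dots,\rho_{n-2}$ in $U_{n-2}$,
and complete these to a basis. This proves the claim.

The data $(\rho,y_j)$ form an affine space, in which adaptedness is a
nonempty open condition. So the tuples that come from adapted $\rho$
defined over $K$ are Zariski dense. For such a tuple, (\ref{main.thm})
with $y_W=y_{\dim W}$ gives
$$
\prod_{j\in T}f(U_j,Z^j)\in(I(Z_1),\dots,I(Z_m)).
$$
This is a closed condition on the tuple \cite[3.5]{kol99}, so it holds for
all tuples of projections allowed in (\ref{chow.def}). These products
generate $\ch(Z)$.\qed
\end{say}

\begin{say}[Proof of (\ref{bez.thm})]
Let $\sum a_W[W]$ be an intersection cycle of $Z(I_1),\dots,Z(I_m)$. Each
prime $I(W)$ contains $(I_1,\dots,I_m)$. By (\ref{tech.thm}.2) and
(\ref{facts}.2--3),
$$
\prod_WI(W)^{a_W\deg W}\subset(I_1,\dots,I_m).
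$$
The sum of the exponents is at most $\prod_i\tdeg I_i$ by
(\ref{facts}.1).\qed
\end{say}

\begin{cor}[Effective Nullstellensatz]\label{null.cor}
If $I_1,\dots,I_m$ have no common zero in $\bar K^n$, then there are
$f_i\in I_i$ with
$$
\sum_if_i=1\qtq{and}\deg f_i\le\prod_j\tdeg I_j.
$$
\end{cor}

Proof. We argue as in \cite[6.2]{kol99}. The homogenizations
$\tilde I_i\subset K[x_0,\dots,x_n]$ have the same arithmetic degrees as
the $I_i$. Every prime that contains all of them contains $x_0$. By
(\ref{bez.thm}), $x_0^b\in(\tilde I_1,\dots,\tilde I_m)$ for
$b=\prod_j\tdeg I_j$. Write $x_0^b$ as a sum of forms of degree $b$ from
the $\tilde I_i$ and set $x_0=1$.\qed

\section{A counterexample to the strong form}

In this section we prove (\ref{counter.thm}). We may assume that $K$ is
infinite, since the ideals of Chow equations commute with field
extensions.

\begin{exmp}\label{counter.exmp}
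Let $x,y,z,w$ be coordinates on $\A^4$ and put
$$
g:=x^5+y^5+x^2y^2.
$$
Let $C=(g=z=w=0)$, let $L$ be the $w$-axis and let $H=(w=0)$. Set
$Z_1:=[C]+[L]$ and $Z_2:=[H]$.

Cut $Z_1\times Z_2\subset\A^8$ by $x-x'$, $y-y'$, $z-z'$ and $w-w'$, in
this order. The first three hyperplanes turn $C\times H$ into a copy of
$C$, which is contained in the fourth. They turn $L\times H$ into a copy
of $L$, which meets the fourth transversally at the origin. Hence
$Z_1\ncap Z_2=[C]+[0]$. We have $g\in\ch(C)$ and $z\in\ch([0])$, and so
$$
zg\in\ch(Z_1\ncap Z_2).
$$

Next we compute $(\ch(Z_1),\ch(Z_2))$ modulo $\ch(Z_2)=(w)$. After a
change of coordinates on the target, a general projection to $\A^2$ is
$$
\pi=(\pi_1,\pi_2)=(x-az-a'w,\ y-bz-b'w).
$$
Up to scalars, $f(\pi,C)=g(\pi_1,\pi_2)$ and $f(\pi,L)=b'\pi_1-a'\pi_2$.
So, modulo $w$, the polynomial $f(\pi,Z_1)$ is a linear combination of
$$
(xg)(x-az,y-bz)\qtq{and}(yg)(x-az,y-bz).
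$$
Expanding to first order in $z$, we see that the image of $\ch(Z_1)$ in
$K[x,y,z]$ is contained in
$$
\mathfrak b:=\bigl(xg,\ yg,\ z\partial_x(xg),\ z\partial_y(xg),\
z\partial_x(yg),\ z\partial_y(yg),\ z^2\bigr).
$$
The four derivatives are
\begin{align*}
\partial_x(xg)&=6x^5+y^5+3x^2y^2,&\partial_y(xg)&=5xy^4+2x^3y,\\
\partial_y(yg)&=x^5+6y^5+3x^2y^2,&\partial_x(yg)&=5x^4y+2xy^3.
\end{align*}

Define a linear functional $\lambda$ on $K[x,y,z]$ by
$$
\lambda(x^5z)=\lambda(y^5z)=3,\qquad\lambda(x^2y^2z)=-7,
$$
and $\lambda=0$ on all other monomials. No term of $xg$, $yg$,
$z\partial_y(xg)$, $z\partial_x(yg)$ or $z^2$ divides one of these three
monomials. So $\lambda$ vanishes on all multiples of those five
generators. None of the three monomials properly divides another one.
Hence $\lambda$ also vanishes on the product of either remaining
generator with a nonconstant monomial. Finally,
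$$
\lambda\bigl(z\partial_x(xg)\bigr)=\lambda\bigl(z\partial_y(yg)\bigr)
=18+3-21=0.
$$
Thus $\lambda(\mathfrak b)=0$. On the other hand
$\lambda(zg)=3+3-7=-1$. Therefore $zg\notin(\ch(Z_1),\ch(Z_2))$ in every
characteristic.\qed
\end{exmp}

\begin{rem}
The choice of $g$ is suggested by Saito's characterization of
quasihomogeneous singularities \cite{saito}. In characteristic $0$, if
$g$ is quasihomogeneous with positive weights, then Euler's relation
expresses $zg$ through $z\partial_x(xg)$ and $z\partial_y(yg)$, and the
argument breaks down. Note also that $zg\in I(C)\,I(L)=I(Z_1)$, in
agreement with (\ref{mainq.cor}).
\end{rem}

\section{Application to deformation theory}

Let $Y\subset\A^n\times\A^1$ be a pure dimensional subscheme without
embedded points, flat over $\A^1$. Its central fiber $Y_0$ may have
embedded points, and \cite[8.1]{kol99} asks how far they are controlled
by the fundamental cycle of $Y_0$. By \cite[8.2]{kol99}, $I(Y_0)$
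contains the Chow equations of this cycle. There the same projection has
to be used for all components. We can now treat the components
separately.

\begin{prop}\label{def.prop}
Let $\sum a_W[W]$ be the fundamental cycle of $Y_0$, and let the $\pi_W$
be as in (\ref{main.thm}). Then
$$
\prod_Wf(\pi_W,W)^{a_W}\in I(Y_0)\qtq{and}
\prod_WI(W)^{a_W\deg W}\subset I(Y_0).
$$
\end{prop}

Proof. Let $X$ be the fundamental cycle of $Y$ and let
$H=\A^n\times\{0\}$. Since $Y$ has no embedded points,
$I(X)\subset I(Y)$. By flatness no component of $X$ lies in $H$, and
$X\ncap H$ is the fundamental cycle of $Y_0$ \cite[1.7.2]{fulton}. Now
apply (\ref{tech.thm}).\qed

\begin{exmp}
Suppose that the fundamental cycle of $Y_0$ is the sum of the $n$
coordinate axes, with $n\ge3$. The $i$-th axis has $x_{i+1}$ in its ideal
(indices modulo $n$). So (\ref{def.prop}) gives
$$
x_1\cdots x_n\in I(Y_0)
$$
for every such family $Y$. For odd $n$, in characteristic different from
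$2$, this monomial is not in the ideal of Chow equations of the cycle
\cite[4.11]{kol99}. Thus flat limits of pure schemes satisfy equations
that the ideal of Chow equations does not detect.
\end{exmp}

\end{document}
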